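\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\al}{\alpha}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Stratified Picard--Lefschetz Theory without the Morse Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vassiliev reduced the twisted monodromy and variation operators of a stratified
Morse singularity to a transversal slice of the stratum. Such a reduction is
obtained here for all isolated stratified singularities, with local systems of
any rank over any commutative ring. It includes an explicit presentation of the
monodromy module. For complements of hypersurfaces and coefficients in a field,
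the reduction of the monodromy holds for non-isolated singularities as well.
Vassiliev's conjecture on the involution of a stratified Morse singularity is
also proved.
\end{abstract}

\maketitle

\section*{Introduction}

An integral over a cycle in the complement of a moving variety ramifies when the
parameter goes around a value at which the variety degenerates.
Picard--Lefschetz formulae describe this ramification in homological terms. We
study them for the families $A\cup X_t$, where $A\subset\C^n$ is a stratified
analytic set and $X_t$ are the level sets of a holomorphic function $f$.

For generic degenerations of unions of smooth hypersurfaces such formulae are due
to Pham \cite{Ph}; see also \cite{BP}. Vassiliev \cite{V0,V} treated an arbitrary
set $A$ and a stratified Morse point of $f$ on a $k$-dimensional stratum $\sigma$.
He expressed all local homology groups and operators through those of a slice
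transversal to $\sigma$. In particular, the basic group is shifted by $k$ and its
monodromy is multiplied by $(-1)^k$. The Morse condition has two parts, one on
$f|_\sigma$ and one on the covector $df$, and the answer depends on both.

Below both parts are removed. One slice is then not enough (Example 1), and we
use the local system $\cW$ formed by the homology groups of all parallel slices.
The main point is to take the ramification index around $X_t$ to be an independent
variable $q$. With these coefficients, the homology of every singular slice is
exactly the group of local invariants of $\cW$ (Proposition 2). For an isolated
singularity it follows that the basic group in $\C^n$ is the $k$-th cohomology
group of the ordinary direct image of $\cW$ (Theorem 1). This gives explicit
formulae for the whole monodromy representation (Theorem 2) and for all variation
operators (Theorem 3). The variable $q$ can be given any invertible value
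afterwards. Theorem 1 also covers arbitrary non-isolated singularities when $A$ is
a hypersurface. If the singularity is not isolated and $A$ is not a hypersurface,
we get only a spectral sequence, and it need not degenerate (Example 2). Finally,
Theorem 4 proves the conjecture stated in \S 3.3 of \cite{V}.
\medskip

Several of the tools are old. Picard--Lefschetz formulae depending on $q$ are due
to Givental \cite{Gi}, see also \cite{Sh}. The operation in our Lemma 3 is a local
form of Katz's convolution \cite{K}. The action of braids on parabolic cohomology
is described in \cite{DW}. The comparison of a singularity with its hyperplane
section by means of a discriminant curve goes back to L\^e \cite{L}. It was used by
Gabrielov \cite{Ga} for intersection matrices of functions on smooth spaces, by
Tib\u ar \cite{Ti} for Lefschetz numbers and zeta functions, and by Massey \cite{M2}
for groups with constructible coefficients. Sums of functions on products of
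singular spaces are covered by \cite{M1}. For plane curves, formula (\ref{det})
is essentially Burau's formula \cite{Bu} for the Alexander polynomial. The first
step in the proof of Theorem 4 is a complex version of the stratified Morse lemma
of King and Grinberg, see \cite[\S 3]{Gr}.
\medskip

{\bf Agreements.} All considerations are local at $0\in\C^n$. The interior of a
disc $D$ is $D^\circ$. The symbol $j_*$ always means the ordinary, not the derived,
direct image under the inclusion of the complement of a discriminant. Thom's first
isotopy lemma \cite{GM}, proper base change and the projection formula \cite{KS} are
used freely.

\section{Basic objects and the problem}

Let $A$ be a germ of a proper analytic subset of $\C^n$, possibly empty, with a
complex analytic Whitney stratification. Its complement counts as one more
stratum. Let $\sigma$ be the stratum containing $0$, and put $k=\dim\sigma$,
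$m=n-k$. Let $f:(\C^n,0)\to(\C,0)$ be any non-constant holomorphic germ, and
$X_t=f^{-1}(t)$. The {\it critical points} of $f$ are those of its restrictions to
the strata. Near $0$ they all lie in $X_0$.
\medskip

{\bf Definition 1.} The singularity of $f$ is {\it isolated} if a punctured
neighbourhood of $0$ contains no critical points. It is {\it Morse} if $f|_\sigma$
has a Morse critical point at $0$, and $df(0)$ does not vanish on any limit at $0$ of
tangent spaces to other strata.
\medskip

For small $t\ne0$, let $\fX_t$ be the stratification by the sets $S\cap X_t$ and
$S\setminus X_t$, where $S$ runs over the given strata. Let $\fX_0$ be a Whitney
stratification which is obtained from the similar partition for $t=0$ by
subdividing the sets $S\cap X_0$, and which satisfies Thom's condition $a_f$. It
exists by \cite{H}. For an isolated singularity the subdivision only separates the
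point $0$.

Given local coordinates $z_1,\dots,z_n$ and $m\le r\le n$, put
$$\pi_r=(z_1,\dots,z_{n-r}),\qquad T^r_u=\pi_r^{-1}(u),\qquad T^r=T^r_0 .$$

{\bf Definition 2.} The coordinates are {\it admissible} if $T^m$ is transversal to
$\sigma$, and every $T^r$ is transversal to $\fX_0$ in a punctured neighbourhood of
$0$.
\medskip

Generic linear coordinates are admissible by Sard's theorem. For an isolated
singularity the second condition just says that all $f|_{T^r}$ have isolated
singularities, so the flags used in \cite{V} are admissible. We fix admissible
coordinates and a small closed ball $B=\{|z|\le\varepsilon\}$.

Let $R$ be a commutative ring and $L$ any local system of $R$-modules on the
complement of $A$. For an invertible $\al\in R$, let $\cL_\al$ be the local system on
$\C\setminus0$ with fibre $R$ and monodromy $\al$. Our coefficients are
$$L_\al=L\otimes(f-t)^*\cL_\al .$$
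The systems of \cite{V} are those with $R=\C$ and $L$ of rank one. Put
$$Y^r_{u,t}=B\cap T^r_u\setminus(A\cup X_t),\qquad
\partial Y^r_{u,t}=Y^r_{u,t}\cap\partial B .$$
The parameters $(u,t)$ run over a small open polydisc $P_r$.

Let $\Gamma_r\subset B$ be the set of points at which $(\pi_r,f)$ is not a submersion
on the stratum. The {\it discriminant} $\Delta_r\subset P_r$ is the image of $\Gamma_r$
under $(\pi_r,f)$; if the singularity of $f$ is not isolated, we add to it the
hyperplane $t=0$. By Lemma 2 below, the pairs $(Y^r_{u,t},\partial Y^r_{u,t})$ form a
fibre bundle over $P_r\setminus\Delta_r$. Choose a base point $(0,\delta)$ with small
$\delta>0$, and put $G_r=\pi_1(P_r\setminus\Delta_r)$. Let $C\in G_r$ be the loop
$(0,\delta e^{i\tau})$, $0\le\tau\le2\pi$. The group $G_r$ acts on
$$\bar\chi_{i,\al}(r)=H_i(Y^r_{0,\delta},\partial Y^r_{0,\delta};L_\al),\qquad
\chi_{i,\al}(r)=H_i(Y^r_{0,\delta};L_\al).$$
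Let $J:\chi_{i,\al}(r)\to\bar\chi_{i,\al}(r)$ be the natural map.

If the singularity is isolated, the boundaries form a trivial bundle over all of
$P_r$. Then every $g\in G_r$ has a {\it variation operator}
$\Var_g:\bar\chi_{i,\al}(r)\to\chi_{i,\al}(r)$, and $g$ acts on the two groups as
$1+J\Var_g$ and $1+\Var_gJ$. For non-isolated singularities variation operators are
in general not defined.

Two more groups are considered in \cite{V}, namely the homology of locally finite
chains of $Y^r_{0,\delta}$ and of $(Y^r_{0,\delta},\partial Y^r_{0,\delta})$. If $R$ is a
field and $L$ has finite rank, they are dual to the groups $\bar\chi$ and $\chi$ of
the dual local system. The natural map between them is the transpose of $J$, and
their variation along $g$ is the transpose of $\Var_{g^{-1}}$. (See Proposition 1 of
\cite{V}, whose proof does not use the Morse condition.) We therefore state the
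results for $\bar\chi$ and $\chi$ only.
\medskip

{\bf Notation.} Put $V_i(r)=\bar\chi_{i,1}(r)$, and let $M_r$ be the action of $C$ on
it. Put $\Lambda=R[q^{\pm1}]$, and let $W_i(r)$ be the group $\bar\chi_{i,q}(r)$ for the
ring $\Lambda$ and the system $L\otimes\Lambda$. Let $\cW_i(r)$ be the corresponding
local system on $P_r\setminus\Delta_r$.
\medskip

{\bf Proposition 1.} {\it a) $W_i(r)\simeq V_i(r)[q^{\pm1}]$, and $C$ acts as $qM_r$.
Hence $C-1$ is injective, and its cokernel is $V_i(r)$ with $q$ acting as $M_r^{-1}$.

b) For any $\al$, the $G_r$-module $\bar\chi_{i,\al}(r)$ is
$W_i(r)/(q-\al)W_i(r)$. Thus it is the module $V_i(r)$, and $C$ acts on it as
$\al M_r$.

c) For every $g\in G_r$ there is a unique endomorphism $Q_g$ of $W_i(r)$ such that}
$$g-1=(C-1)\,Q_g .$$

This is proved in \S 3.3. The problem is to find all these groups and operators
for $r=n$ from the local systems $\cW_i(m)$. Note that $G_m$ is generated by loops on
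one generic line $u={\rm const}$ (Lemma 4). So the data consist of the discriminant and
the monodromy operators of a single slice $T^m_u$.

\section{Main results}

Let $\Omega_s$ be the disc $|z_s|\le\eta_s$ and $\Omega=\Omega_1\times\dots\times\Omega_k$,
where $\delta\ll\eta_1\ll\dots\ll\eta_k\ll\varepsilon$ (see \S 3.2). Put
$$E^p_i=H^p\bigl(\Omega\times\{\delta\};\,j_*\cW_i(m)\bigr).$$

{\bf Theorem 1.} {\it For any $A$, $L$ and $f$, the groups $E^p_i$ form the second
term of a spectral sequence converging to $W_*(n)$, in which $E^p_i$ contributes to
$W_{i+2k-p}(n)$.

a) If the singularity of $f$ is isolated, then $E^p_i=0$ for $p\ne k$, and
\begin{equation}\label{main}
W_{i+k}(n)\simeq H^k\bigl(\Omega\times\{\delta\};\,j_*\cW_i(m)\bigr).
\end{equation}

b) Let $f$ be arbitrary, $A$ a hypersurface or empty, $R$ a field, and $L$ of finite
rank. Then
$$W_{m+2k-p}(n)\simeq E^p_m\quad(p\ge0),\qquad W_{i+2k}(n)\simeq W_i(m)\quad(i>m).$$

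The isomorphisms in a) and b) are $\Lambda$-linear and commute with the transport of
$\delta$ along $C$.}
\medskip

The variable $q$ cannot be specialized before taking cohomology. For instance, let
$A=\sigma=\{z_2=z_1^2\}\subset\C^2$, $f=z_2$ and $L=\C$. For $q=1$ the groups of the
slices form a constant local system, whose direct image has no first cohomology,
whereas $V_2(2)=\C$.
\medskip

Formula (\ref{main}) can be evaluated by linear algebra, one variable at a time.
Let the singularity be isolated and $m\le r<n$. For a generic point $v\in P_{r+1}$,
let $F$ be the fundamental group of $(\Omega_{n-r}\times v)\setminus\Delta_r$, based at the
boundary point $z_{n-r}=\eta_{n-r}$. It is freely generated by simple loops
$g_1,\dots,g_N$ whose product $\gamma$ is the boundary circle. Join this base point
to $(0,\delta)$, so that $F$ acts on $W=W_i(r)$. Along a generic loop in $P_{r+1}$ the
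$N$ punctures describe a braid, which induces an automorphism $\beta$ of $F$.
\medskip

{\bf Theorem 2.} {\it Let the singularity of $f$ be isolated, and $m\le r<n$.

a) There is an isomorphism
\begin{equation}\label{par}
W_{i+1}(r+1)\simeq\Bigl(\bigoplus_{s=1}^N(g_s-1)W\Bigr)\Big/
\bigl\{\bigl((g_1-1)w,\dots,(g_N-1)w\bigr)\mid w\in W\bigr\}.
\end{equation}
If an element of the direct sum is regarded as the set of values $c(g_s)$ of a
cocycle $c:F\to W$, then $G_{r+1}$ acts by $c\mapsto c\circ\beta^{-1}$.

b) There is an exact sequence of $\Lambda$-modules
\begin{equation}\label{pres}
0\to V_i(r)[q^{\pm1}]\xrightarrow{\ Q_\gamma\ }V_i(r)[q^{\pm1}]\to V_{i+1}(r+1)\to0,
\end{equation}
where $q$ acts on the last term as $M_{r+1}^{-1}$. In particular, if $R$ is a field
and $L$ has finite rank, then up to a unit of $\Lambda$}
\begin{equation}\label{det}
\det\bigl(qM_{r+1}-1\mid V_{i+1}(r+1)\bigr)=
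\frac{\det(\gamma-1\mid W_i(r))}{\det(qM_r-1\mid V_i(r))}.
\end{equation}

{\bf Corollary.} {\it Suppose that in the plane of the variables $z=z_{n-r}$ and $t$
all branches of $\Delta_r$ have the form $t=cz^d+o(z^d)$, with non-zero constants $c$
and one integer $d$. Then
$$V_{i+1}(r+1)\simeq V_i(r)\otimes\Z[s]/(1+s+\dots+s^{d-1}),\qquad
M_{r+1}=M_r\otimes s .$$}

To describe the remaining groups and operators, put
$$\Psi_{i,\al}=H_i\bigl((B\cap T^m\setminus A)\times S^1;\,L\boxtimes\cL_\al\bigr).$$
This group is zero if $\al-1$ is invertible. For $\al=1$ it is the sum of the groups
$H_i$ and $H_{i-1}$ of $B\cap T^m\setminus A$ with coefficients in $L$.
\medskip

{\bf Theorem 3.} {\it Let the singularity of $f$ be isolated, and $m<r\le n$. For any
$\al$ there is an isomorphism
$$\chi_{i,\al}(r)\simeq\bar\chi_{i,\al}(r)\oplus\Psi_{i,\al}$$
with the following properties.

a) $\Var_g(y)=(Q_g\,y,0)$ for every $g\in G_r$, where $Q_g$ is taken at $q=\al$. In
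particular $\Var_C(y)=(y,0)$.

b) Suppose that $r\ge m+2$, or that $r=m+1$ and the order of $f$ on the curve
$\sigma\cap T^{m+1}$ is invertible in $R$. Then $J(y,\psi)=(\al M_r-1)y$.}
\medskip

The condition in b) always holds over $\C$. It cannot be omitted over $\Z$: for
$n=1$, $A=\varnothing$, $f=z^d$ and constant coefficients the map $J$ is onto, while
$\det(M_1-1)=\pm d$.

For a Morse singularity and the flag of \cite{V}, the Corollary applies at every step
with $d=2$. It gives $V_{i+l}(m+l)\simeq V_i(m)$ and $M_{m+l}=(-1)^lM_m$. Together with
Theorem 3 and duality, this yields the formulae of Theorems 1, 1$'$, 2 and 3 of
\cite{V}.
\medskip

{\bf Example 1.} Let $A=\{xy=0\}$ in $\C^3$ with coordinates $(u,x,y)$. Let $L$ be a
complex system of rank one with monodromies $a$ and $b$ around $x=0$ and $y=0$. For
$d\ge3$ the functions
$$f_0=x+y^2+u^d,\qquad f_1=x+y^2+uy+u^d$$
coincide both on the stratum $\sigma$ (the $u$-axis) and on the slice $u=0$. The space
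$V_2(2)$ has dimension $2$, and $M_2$ has eigenvalues $\pm a\sqrt b$. For $f_0$ the
Corollary gives $\dim V_3(3)=2(d-1)$.

For $f_1$ the discriminant has the branches $t=u^d$ and $t=u^d-u^2/4$. The loop
$\gamma$ is conjugate to $h^{d-2}C^2$, where $h$ is a simple loop around the first
branch. Here $C^2$ acts as the scalar $q^2a^2b$, and $h$ has eigenvalues $1$ and $qab$
by (\ref{local}) below. So the right-hand side of (\ref{det}) is
$1-q^da^db^{d-1}$. Thus $\dim V_3(3)=d$, and the eigenvalues of $M_3$ are the $d$-th
roots of $a^db^{d-1}$.
\medskip

The last result concerns Morse singularities with $m\ge1$. Following \cite{V}, we
call coordinates {\it adapted} if $f=z_n$, the space $T_0\sigma$ is spanned by the first
$k$ coordinate vectors, and $z_n=z_1^2+\dots+z_k^2$ on $\sigma$.
\medskip

{\bf Theorem 4.} {\it Let $f$ have a Morse singularity. Let $B'$ be the polydisc
$\max|z_i|\le\epsilon$ in adapted coordinates, with $\epsilon$ small, and let
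$0<\delta\le\epsilon^2$. Then the action of $\{\pm1\}^k$ by sign changes on
$(z_1,\dots,z_k)$ lifts to a continuous action on $B'$ which preserves all strata and
$X_\delta$. The $s$-th generator acts as the identity on the hyperplane $z_s=0$.}
\medskip

The restriction to $B'\cap T^{r+1}$ of the generator with $s=n-r$ is the involution
conjectured in \cite[\S 3.3]{V}.

\section{Realization of the sheaves $j_*\cW_i(r)$}

\subsection{Vector fields and retractions}

We use the following facts. Complex analytic Whitney stratifications satisfy
Verdier's condition $(w)$ \cite{Te}. For such stratifications, smooth vector fields
lift along real analytic stratified submersions to {\it rugose} fields. Rugose fields
are continuous and tangent to the strata, can be glued by smooth partitions of
unity, and have continuous local flows preserving the strata \cite[\S 4]{Ve}. In
particular:
\smallskip

(V) {\it if a real analytic map $h$ is a submersion on the stratum $S$ at $z$, then any
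vector in $T_zS$ extends to a rugose field $\xi$ near $z$ with constant $dh(\xi)$.}
\smallskip

Indeed, complete $h$ to a coordinate system on $S$ and lift a constant field. We say
that a vector {\it decreases} a function if the derivative along it is negative.
\medskip

{\bf Lemma 1.} {\it Let $\rho_1,\dots,\rho_s$ be non-negative real analytic functions
on a complex manifold.

a) Let all $\rho_i$ vanish at a point $0$, and fix an analytic stratification. Then at
any point close to $0$ some vector tangent to the stratum decreases all those $\rho_i$
which are positive at this point.

b) Let $N'\subset N$ be compact sets given by the inequalities $\rho_i\le c'_i$ and
$\rho_i\le c_i$ respectively, where $0<c'_i\le c_i\le\infty$. Let $Z$ be the set of points
of $N$ where $\rho_i\ge c_i'$ for some $i$. Suppose that a neighbourhood of $Z$ has a
complex analytic Whitney stratification, and that at every $z\in Z$ some vector
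tangent to the stratum decreases all $\rho_i$ with $\rho_i(z)\ge c'_i$. Then $N$
retracts onto $N'$ by a deformation preserving the strata. Moreover,
$H^*(N;\cF)\simeq H^*(N';\cF)$ for any sheaf $\cF$ which is locally constant on these
strata.}
\medskip

{\it Proof.} a) If there is no such vector, then a convex combination of the
differentials of the positive $\rho_i$ vanishes on the tangent space of the stratum.
If such points accumulate at $0$, the curve selection lemma gives an analytic arc of
them issuing from $0$, with one stratum and one set of positive $\rho_i$. All these
$\rho_i$ have positive derivatives along the arc near $0$, a contradiction.

b) By (V) and a partition of unity, the given vectors can be replaced by a rugose
field near $Z$ with the same property. Its trajectories do not leave $N$, and
$\max\rho_i/c'_i$ decreases along them at a rate bounded away from zero as long as it
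is at least $1$. So every trajectory reaches $N'$, at a time depending continuously on
the initial point. The fibres of the resulting retraction are points or closed arcs
lying in one stratum. Proper base change gives the last assertion. \quad$\Box$

\subsection{Discriminants and the complexes $\cK_r$}

Let $\cF$ be the extension of $L$ by zero to $A$, and extend $\cL_q$ by zero to $\C$. Let
$\cK_r$ be the derived direct image of the sheaf $\cF\otimes(f-t)^*\cL_q$ under the
proper map
$$(\pi_r,t):B\times\C\to\C^{n-r}\times\C .$$
Let $\cS_i(r)$ be its cohomology sheaf of degree $2r-i$. Its stalk at $(u,t)$ is
$H_c^{2r-i}(Y^r_{u,t};L_q)$. By Poincar\'e duality, the restriction of $\cS_i(r)$ to
$P_r\setminus\Delta_r$ is $\cW_i(r)$. The only property of $\cF$ used in our study of
$\cK_r$ in this section is that it is locally constant on the strata.
\medskip

{\bf Lemma 2.} {\it Let $B$ be small, and $P_r$ small with respect to $B$.

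a) The set $\Delta_r$ is analytic and meets the $t$-axis at most at $0$. The set
$\Gamma_r\cap T^r_u\cap X_t$ is finite for $t\ne0$. The sphere $\partial B$ is transversal
to the strata cut by $\fX_t$ on $T^r_u$ for all $(u,t)\in P_r$. The pairs
$(Y^r_{u,t},\partial Y^r_{u,t})$ form a fibre bundle over $P_r\setminus\Delta_r$.

b) If the singularity is isolated, then the boundaries form a trivial bundle over
$P_r$, and for $r<n$ the set $\Delta_r$ meets the $z_{n-r}$-axis at most at $0$.

c) Let $N\subset B$ be given by some of the inequalities $|z_s|\le\eta_s$,
$|f|\le\eta$, with positive right-hand sides. Then replacing $B$ by $N$ does not change
$\cK_r$ in a neighbourhood of $0\in P_r$.}
\medskip

{\it Proof.} Choose $B$ so small that for every $r$ the transversality of Definition 2
holds in $B\setminus0$, and Lemma 1a) holds in $B\cap T^r$ for the strata cut by $\fX_0$ and
the functions $|z|^2$, $|f|^2$, $|z_s|^2$.

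Consider sequences of points $x_\nu\to x\in B\cap T^r\setminus0$ and values $t_\nu\to0$. By
Whitney's condition (a) and Thom's condition, any limit of the tangent spaces to
$\fX_{t_\nu}$ at $x_\nu$ contains the tangent space to $\fX_0$ at $x$. Hence for large $\nu$
the map $\pi_r$ is a submersion on the stratum of $\fX_{t_\nu}$ at $x_\nu$. Moreover, the
vector given by Lemma 1a) at $x$ is a limit of vectors tangent to these strata and to
the fibres of $\pi_r$. By compactness this proves the transversality of $\partial B$. It
also proves the hypothesis of Lemma 1b) for $N\cap T^r_u\subset B\cap T^r_u$ and all small
$(u,t)$, which gives c).

The assertions on bundles follow from the isotopy lemma for the map $(\pi_r,t)$, where
$B\times\C$ is stratified as a product in the coordinates $(z,f-t)$.

The set $\Gamma_r$ is closed and analytic, because so is the union of the conormal
bundles of the strata. Let $\Gamma'$ be $\Gamma_r$ in the isolated case, and the closure of
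$\Gamma_r\setminus X_0$ otherwise. By the above, $\Gamma'\cap T^r\cap X_0\subset\{0\}$. So
$(\pi_r,f)$ is finite on $\Gamma'$ over $P_r$, and its image is analytic. Lemma 1a) for
$|f|^2$ shows that $\Gamma_r\cap T^r\subset X_0$. This completes a).

Finally, let the singularity be isolated, and take a point of $T^{r+1}\cap X_0$ with
$z_{n-r}\ne0$. There $(\pi_{r+1},f)$ is a submersion on the stratum. By Lemma 1a) for
$|z_{n-r}|^2$, the function $z_{n-r}$ is a submersion on the fibre of this map. So the
point is not in $\Gamma_r$. \quad$\Box$
\medskip

We make the choices in the order $B$, $P_m$, $\eta_k$, $P_{m+1}$, $\eta_{k-1}$, \dots,
$\eta_1$, $P_n$, $\delta$, so that the following holds.
\begin{enumerate}
\item[(i)] Over $P_r$, the ball $B$ can be replaced by a tube $B\cap\{|f|\le\eta\}$. Here
$\eta$ depends on $r$, exceeds the radius of $P_r$ in the variable $t$, and is so small
that Lemma 2a) holds up to $|t|=\eta$.
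\item[(ii)] The polydisc $P_r$ is so narrow in the variables $u$ that, for all its
values of $u$, the points of the discriminant with $|t|\le\eta$ lie inside one closed
disc $d_r$ contained in the $t$-factor of $P_r$.
\item[(iii)] $\Omega_{n-r}\times P_{r+1}\subset P_r$. In the isolated case, $\Delta_r$ does
not meet $\partial\Omega_{n-r}\times P_{r+1}$.
\item[(iv)] For the projection $pr:\Omega_{n-r}\times P_{r+1}\to P_{r+1}$ we have
\begin{equation}\label{step}
\cK_{r+1}=Rpr_*\bigl(\cK_r|_{\Omega_{n-r}\times P_{r+1}}\bigr).
\end{equation}
\end{enumerate}
Conditions (i) and (iv) come from Lemma 2c), the other two from Lemma 2a), b).

\subsection{Invariant cycles}

Let $D\subset\C$ be a closed disc with coordinate $w$. Let $\cG$ be a bounded complex of
sheaves of $R$-modules on $D$ whose cohomology is locally constant outside a finite set
$\Sigma\subset D^\circ$. Let $K$ be the derived direct image of $\cG\otimes(w-t)^*\cL_q$
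under the projection $t:D\times D^\circ\to D^\circ$. Its cohomology sheaves $\cS^b$ are
locally constant outside $\Sigma$.
\medskip

{\bf Lemma 3.} {\it a) If a closed disc $d\subset D^\circ$ contains $\Sigma$ in its
interior, then $H^*(d;\cS^b)=0$.

b) If $\Sigma\subset\{t_0\}$, then $\cS^b_{t_0}=0$, and for $t\ne t_0$ there is an
isomorphism of local systems
$$\cS^b_t\simeq H^b_c([t_0,t);\cG)\otimes(\cL_q)_{t_0-t}.$$

c) For any $\Sigma$, any $t_0\in D^\circ$ and $t\neq t_0$ close to $t_0$, there is an exact
sequence
\begin{equation}\label{local}
0\to\cS^b_{t_0}\to\cS^b_t\to H^b_c([t_0,t);\cG)[q^{\pm1}]\to0 .
\end{equation}
Its first term is the group of all invariants of the monodromy around $t_0$.}
\medskip

{\it Proof.} A complex with locally constant cohomology on a half-open annulus or on a
closed half-plane has no cohomology with compact supports. Applying this to
$D\setminus t_0$ and to $D\setminus[t_0,t]$, we get b).

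a) We compute $H^*(d;K)$ by projecting $D\times d$ to $D$. The cohomology of
$(w-t)^*\cL_q$ on $\{w\}\times d$ vanishes for $w\in d$, since $d\setminus w$ is one of the two
spaces just mentioned. For $w\in D\setminus d$ it forms a local system. But $D\setminus d$ is
a half-open annulus disjoint from $\Sigma$. Hence $H^*(d;K)=0$.

Further, $H^p(d;\cS^b)=0$ for $p\ge2$, because the complement in $d$ of an interior tree
containing $\Sigma$ is a half-open annulus. So the spectral sequence
$H^p(d;\cS^b)\Rightarrow H^{p+b}(d;K)$ has only the columns $p=0,1$. It degenerates, and
all its terms vanish.

c) Let $d_0$ be a small closed disc centred at $t_0$. For $t\in d_0^\circ$, the groups
$H^b_c(D\setminus d_0;\cG\otimes(w-t)^*\cL_q)$ form a constant sheaf. By b) applied to $d_0$,
its fibre is $\cS^b_{t_0}$, and the long exact sequence of the pair $(D,d_0)$ consists of
the terms of (\ref{local}). An element of the kernel of $\cS^b_{t_0}\to\cS^b_t$ defines a
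section of $\cS^b$ supported at $t_0$, and such a section is zero by a). So the long
sequence breaks into the short sequences (\ref{local}).

The monodromy is trivial on the first term. On the third it has the form $qM$, where $M$
is an automorphism of $H^b_c([t_0,t);\cG)$. Comparing the terms of lowest degree in $q$,
we see that $qM$ has no non-zero invariant vectors. \quad$\Box$
\medskip

By (i) and the projection formula, the restriction of $\cK_r$ to a line $u={\rm const}$ is
such a complex $K$. Here $D=\{|w|\le\eta\}$, and $\cG=\cG_u$ is the restriction to $D$ of
$Rf_*(\cF|_{B\cap T^r_u})$. By Lemma 2a) and the isotopy lemma, the cohomology of $\cG_u$ is
locally constant outside the discriminant.
\medskip

{\bf Proposition 2.} {\it $\cS_i(r)=j_*\cW_i(r)$ on $P_r$.}
\medskip

{\it Proof.} Let $x\in\Delta_r$. The line $u={\rm const}$ through $x$ meets $\Delta_r$ in a
finite set. Let $I$ be the group of invariants of a small loop around $x$ on this line.
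There are natural maps
$$\cS_i(r)_x\to(j_*\cW_i(r))_x\to I .$$
The second is injective, since the complement of $\Delta_r$ in any polydisc is connected.
The composition is bijective by Lemma 3c). So the first map is bijective. \quad$\Box$
\medskip

{\bf Lemma 4} (Zariski, van Kampen). {\it Let $d$ be a closed disc, $U$ an open polydisc,
and $\Delta\subset d\times U$ a closed analytic set disjoint from $\partial d\times U$. For
generic $v\in U$ the map $\pi_1(d\times v\setminus\Delta)\to\pi_1(d\times U\setminus\Delta)$ is
onto.}
\medskip

{\it Proof.} Outside a proper analytic subset $\Xi\subset U$, the set $\Delta$ is an
unramified covering. Every loop in $d\times U\setminus\Delta$ can be moved off $d\times\Xi$.
Over $U\setminus\Xi$ the complement of $\Delta$ is a fibre bundle with a section $\{w_0\}\times
(U\setminus\Xi)$, where $w_0\in\partial d$. So its fundamental group is generated by loops in
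a fibre and loops in the section. The latter are contractible in $\{w_0\}\times U$.
\quad$\Box$
\medskip

{\it Proof of Proposition 1.} By Lemma 3b) for $u=0$ we have $W_i(r)=E[q^{\pm1}]$ and
$C=qM$, for some $R$-module $E$ with an automorphism $M$. So $q-\al$ is injective on
$W_*(r)$. The exact sequence of coefficients
$$0\to L_q\xrightarrow{\,q-\al\,}L_q\to L_\al\to0$$
now gives $\bar\chi_{i,\al}(r)=W_i(r)/(q-\al)W_i(r)$. For $\al=1$ this identifies $(E,M)$
with $(V_i(r),M_r)$. This proves a) and b).

Write $W=W_i(r)$, and consider the disc $d_r$ on a generic line $u={\rm const}$. Its boundary
is freely homotopic to $C$. By Lemma 3a), the coboundary
$H^1(\partial d_r;\cS_i(r))\to H^2_c(d_r^\circ;\cS_i(r))$ is bijective. By Poincar\'e duality
and Lemma 4, it is the projection of the coinvariants of the boundary loop onto the
coinvariants of $G_r$. Hence
\begin{equation}\label{coinv}
(C-1)W=\sum_{g\in G_r}(g-1)W .
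\end{equation}
Since $C-1$ is injective, c) follows. \quad$\Box$

\section{Proofs of the theorems}

{\it Proof of Theorem 1.} By (\ref{step}), $\cK_n$ is the derived direct image of
$\cK_m|_{\Omega\times P_n}$. Consider the spectral sequence of sheaves on $P_n$ which computes
it from the cohomology sheaves of $\cK_m$. By Proposition 2, its stalk at $\delta$ is the
required spectral sequence. The isomorphisms below come from isomorphisms of sheaves on
$P_n\setminus0$, so they commute with $C$.

a) Let $pr$ be as in (\ref{step}). We have $R^ppr_*\cS_i(r)=0$ for $p\ge2$, because on every
fibre the sheaf is locally constant outside finitely many interior points.

Also $pr_*\cS_i(r)=0$. Indeed, by (iii) and Lemma 4, a section of $\cW_i(r)$ over a generic
punctured fibre is invariant under all of $\pi_1(\Omega_{n-r}\times P_{r+1}\setminus\Delta_r)$.
In particular it is invariant under $C$, so it is zero by Proposition 1a). Thus a section of
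$\cS_i(r)$ over the preimage of an open set vanishes on a dense open subset. By Proposition
2 it vanishes everywhere.

Therefore (\ref{step}) gives
\begin{equation}\label{shift}
Rpr_*\,\cS_i(r)=\cS_{i+1}(r+1)[-1].
\end{equation}
Applying this $k$ times, we get a).

b) We use two standard facts, see \cite[\S 10.3]{KS} and \cite{MS}. The extension by zero of a
local system from the complement of a hypersurface in an $m$-dimensional manifold, shifted
by $m$, is perverse. Suitably shifted vanishing cycles preserve perversity and commute with
proper direct images.

Let $B_x$ be a small ball in $T^m_u$ around a point $x$, and let $t\ne f(x)$ be close to
$f(x)$. It follows that the group $H^b(B_x,B_x\cap X_t;\cF)$ vanishes for $b>m$. It vanishes
for all $b\ne m$ if $x$ is an isolated critical point of $f|_{T^m_u}$.

For $x=0$ the first statement says that $V_i(m)=0$ for $i<m$. So $\cS_i(m)=0$ for these $i$.
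For $t_0\ne0$, Lemma 2a) shows that $H^b_c([t_0,t);\cG_u)$ is the sum of the above groups over
the finitely many critical points on the level $t_0$. So it vanishes for $b\ne m$. By
(\ref{local}) and Proposition 2, for $i\ne m$ the local monodromy of $\cW_i(m)$ is trivial at
all points with $t\ne0$, and $\cS_i(m)$ is locally constant there.

Thus $E^p_i=0$ unless $i=m$, or $i>m$ and $p=0$. In the latter case $E^0_i=W_i(m)$. Every
differential ends in a term with $p\ge2$ and $i>m$, or starts from a zero term. So all
differentials vanish. Each total degree contains at most one non-zero term, which proves b).
\quad$\Box$
\medskip

{\bf Example 2.} In general the spectral sequence does not degenerate. Take $\C^7$ with
coordinates $u,x,y\in\C^2$ and $w\in\C$. Let $A$ be the union of the planes $A'=\{y=0,w=0\}$ and
$A''=\{x=0,w=0\}$, so that $\sigma=A'\cap A''$. Let $L=\C$ and $f=w+\varphi(u+x+y)$, where
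$\varphi$ is the sum of two squares.

Since $\partial f/\partial w=1$, the constant sheaf on $\C^7$ gives the zero complex $\cK_m$. So,
up to a shift, we may replace $\cF$ by the constant sheaf on $A$. The constant sheaves on $A'$,
$A''$ and $\sigma$ give complexes $\cK_m$ concentrated in degrees $2$, $2$ and $0$. By the
Mayer--Vietoris sequence, the complex for $A$ has the third of these cohomology sheaves in
degree $1$, and the sum of the first two in degree $2$.

On each of the three planes $f$ is a quadratic form of rank two. So each of the three
complexes has total cohomology $\Lambda$ over $\Omega\times\{\delta\}$, and the restriction maps
to $\sigma$ are isomorphisms on it. Hence the second term of the spectral sequence has total
rank $3$, while its limit has rank $1$.
\medskip

{\it Proof of Theorem 2.} a) Over a generic point $v$ the set $\Delta_r$ is an unramified
covering. So the restriction of $j_*\cW_i(r)$ to the disc $\Omega_{n-r}\times v$ is the direct
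image of its restriction to the punctured disc. By (\ref{shift}) and the Leray sequence of this
inclusion,
$$W_{i+1}(r+1)\simeq\ker\Bigl(H^1(F;W)\to\bigoplus_sW/(g_s-1)W\Bigr).$$
This is (\ref{par}). The transport along a loop in $P_{r+1}$ acts on $F$ by $\beta$, and on $W$ by
the lift of this loop to $\{\eta_{n-r}\}\times P_{r+1}$; cf. \cite{DW}. The lift is contractible
in $P_r\setminus\Delta_r$. So a cocycle $c$ goes to $c\circ\beta^{-1}$.

b) Restrict $\cS=\cS_i(r)$ to the plane of the variables $z=z_{n-r}$ and $t$. The discriminant
$\Delta$ in this plane meets the axes at most at $0$. Write $O=\Omega_{n-r}$. Take a closed disc
$D$ centred at $0$ on the $t$-axis, so small that $\Delta$ is an unramified covering over
$D\setminus0$. All cohomology below has coefficients in $\cS$. We claim that
\begin{equation}\label{three}
H^3_c(O^\circ\times D^\circ)=0 .
\end{equation}

Take a concentric disc $O_1\subset O$, small with respect to $D$. Then Lemma 3a) applies to
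$\{z\}\times D$ for all $z\in O_1$, so $H^*_c(O_1^\circ\times D)=0$. Therefore
$$H^3_c(O_1^\circ\times D^\circ)\simeq H^2_c(O_1^\circ\times\partial D)\simeq\ker(C-1)=0 .$$
Next take a concentric disc $D_1\subset D$ so small that $\Delta$ misses
$(O\setminus O_1^\circ)\times D_1$. The complement of $O_1^\circ\times D_1^\circ$ in
$O^\circ\times D^\circ$ consists of $(O^\circ\setminus O_1^\circ)\times D_1^\circ$ and
$O^\circ\times(D^\circ\setminus D_1^\circ)$. Each of these sets, together with the sheaf on it, is a
product with a half-open interval. So the map
$H^3_c(O_1^\circ\times D_1^\circ)\to H^3_c(O^\circ\times D^\circ)$ is bijective. It factors through
$H^3_c(O_1^\circ\times D^\circ)=0$, which proves (\ref{three}).

Now consider the exact sequence
\begin{multline*}
H^2_c(O\times D^\circ)\to H^2_c(\partial O\times D^\circ)\to H^3_c(O^\circ\times D^\circ)\\
\to H^3_c(O\times D^\circ)\to H^3_c(\partial O\times D^\circ)\to H^4_c(O^\circ\times D^\circ).
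\end{multline*}
The sheaf $\cS_{i+1}(r+1)$ has zero stalk at $0$. So by (\ref{shift}) the first and fourth terms
are the kernel and the cokernel of $C-1$ on $W_{i+1}(r+1)$. By Proposition 1a) these are $0$ and
$V_{i+1}(r+1)$, with $q$ acting as $M_{r+1}^{-1}$. The second and fifth terms are the kernel and
the cokernel of $\gamma-1$ on $W$. The last term is the module of coinvariants, which is
$W/(C-1)W$ by (\ref{coinv}), and the last map is the natural projection. Hence $\gamma-1$ is
injective, and
$$V_{i+1}(r+1)\simeq(C-1)W/(\gamma-1)W\simeq W/Q_\gamma W .$$
This is (\ref{pres}). If $R$ is a field, then $\Lambda$ is a principal ideal domain. The matrices
$Q_\gamma$ and $qM_{r+1}-1$ present the same torsion module, so their determinants agree up to a
unit. This gives (\ref{det}). \quad$\Box$
\medskip

{\it Proof of the Corollary.} Move a number $\lambda$ from $0$ to a large value, avoiding the
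constants $c$. For small $\rho$ the loops $\{|z|=\rho,\ t=\lambda z^d\}$ miss the discriminant. The
first of them is freely homotopic to $\gamma$. The last becomes $C^d$ when $z$ is contracted to $0$
with $t$ fixed. So we may assume that $Q_\gamma=1+C+\dots+C^{d-1}$. It remains to note that
$W=V_i(r)\otimes\Z[C^{\pm1}]$ and $q^{-1}=M_r\otimes C^{-1}$. \quad$\Box$
\medskip

{\it Proof of Theorem 3.} Put $U=B\cap T^r\setminus A$, $Y=Y^r_{0,\delta}$, $D=\{|t|\le\delta\}$, and
$$\cY=\{(z,t)\in U\times D\mid f(z)\ne t\},\qquad e(z,t)=(z,f(z)-t).$$
The system $L_\al$ is induced by $e$ from $L\boxtimes\cL_\al$. Let $B_0$ be any small ball around $0$
in $T^m$, and $U_0=B_0\setminus A$. By the local triviality of the stratification along $\sigma$ and
its conic structure, the inclusions $U_0\subset U\subset B\setminus A$ are homotopy equivalences.

The map $e:\cY\to U\times(\C\setminus0)$ is a homotopy equivalence too. To see this, stratify
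$T^r\times\C$ as a product in the coordinates $(z,f-t)$, and apply Lemma 1 to the functions $|z|^2$,
$|t|^2$, $|f-t|^2$. For small $B$ it gives a deformation retraction of the set
$\{|z|\le\varepsilon,\ |f-t|\le\delta+\max_B|f|\}$ onto $(B\cap T^r)\times D$ which preserves the
strata. Thus $H_i(\cY;L_\al)=\Psi_{i,\al}$.

The set $\cY$ is a topological manifold with boundary. The complex $\cK_r|_D$ vanishes at $0$ and has
locally constant cohomology on $D\setminus0$, so $H^*_c(\cY;L_q)=0$. By the exact sequence of
coefficients the same holds for $L_\al$. By duality, $H_*(\cY,\partial\cY;L_\al)=0$.

The boundary $\partial\cY$ is the union of the bundle with fibre $Y$ over $\partial D$ and of
$\partial Y\times D$. Sweeping relative cycles along $C$ identifies $H_i(Y,\partial Y)$ with
$H_{i+1}(\partial\cY,Y)$, and the boundary operator becomes $\Var_C$. So the exact sequence of the
pair $(\partial\cY,Y)$ reads
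\begin{equation}\label{book}
\dots\to\bar\chi_{i,\al}(r)\xrightarrow{\Var_C}\chi_{i,\al}(r)\xrightarrow{\ e_*\ }
\Psi_{i,\al}\to\bar\chi_{i-1,\al}(r)\to\dots
\end{equation}

We construct a right inverse of $e_*$. Put $\sigma'=\sigma\cap T^r$. We may assume that $B\cap T^r$
lies in the image of a local trivialization $\Phi:\sigma'\times T^m\to T^r$ of the stratification,
with $\Phi(s,0)=s$ and $\Phi(0,x)=x$. Let $\ell$ be a loop in $\sigma'\cap B^\circ\setminus X_\delta$ along
which $f-\delta$ has winding number $\nu$. If $B_0$ is small enough, then
$(x,\tau)\mapsto\Phi(\ell(\tau),x)$ maps $U_0\times S^1$ to $Y$.

Compose this map with $e$. The first component is homotopic to the inclusion of $U_0$, since $\ell$ is
contractible in $\sigma'\cap B^\circ$. The second is homotopic to $(f-\delta)\circ\ell$, since $B_0$ is
contractible. So up to homotopy the composition is the product of a homotopy equivalence and a
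covering of the circle of degree $\nu$. If $\nu$ is invertible in $R$, the transfer divided by $\nu$ gives
a right inverse of $e_*$.

The function $f$ is not constant on $\sigma'$, so a small loop around $\sigma'\cap X_\delta$ has
$\nu=1$. Hence (\ref{book}) breaks into split short exact sequences. This gives the decomposition and
the formula for $\Var_C$.

b) By the isotopy lemma, the part of $Y$ in a thin collar of $\partial B$ retracts onto $\partial Y$. If
$\ell$ lies inside this collar, then $J$ vanishes on the image of our right inverse. For $r\ge m+2$ the
analytic set $\sigma'\cap X_\delta$ has positive dimension, so it reaches the collar, and the small loop
can be taken there. For $r=m+1$ we take the circle cut on $\sigma'$ by a sphere inside the collar. Then
$\nu$ is the order of $f|_{\sigma'}$. Finally, $J\Var_C=C-1=\al M_r-1$.

a) The cycle $\Var_g(y)$ bounds in the union of all $Y^r_{u,t}\times\{t\}$, $(u,t)\in P_r$. Namely, it
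bounds the chain swept by $y$ along $g$, completed by the product of $\partial y$ and a disc spanning
$g$. The map $e$ extends to this union, with values in $(B\setminus A)\times(\C\setminus0)$. So
$e_*\Var_g=0$, and $\Var_g=\Var_CQ$ for some operator $Q$. Applying $J$, we get $g-1=(C-1)Q$. For
$\al=q$ this means $Q=Q_g$. The case of any $\al$ follows, because variation operators are natural in
the coefficients and $W_i(r)\to\bar\chi_{i,\al}(r)$ is onto. \quad$\Box$
\medskip

{\it Proof of Theorem 4.} Write $z=(u,x)\in\C^k\times\C^m$ and $\varphi(u)=u_1^2+\dots+u_k^2$. The stratum
$\sigma$ is a graph $x=c(u)$ with $c(u)=O(|u|^2)$. Put $y=x-c(u)$. The last component of $y$ is
$g=f-\varphi(u)$. We identify the vectors annihilated by $du$ with elements of $\C^m$, and write
$\|\cdot\|$ for the maximum norm.

Any limit at $0$ of tangent spaces to strata other than $\sigma$ contains $T_0\sigma$ and the limit
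direction of $y$, by Whitney's conditions. It does not lie in $\ker dg(0)=\ker df(0)$, by the Morse
condition. Hence there is $K\ge1$ with the following property. At every point $z\notin\sigma$ near $0$ the
map $u$ is a submersion on the stratum, and there are vectors $\xi_0$, $\zeta$ tangent to the stratum
and annihilated by $du$ such that
$$dg(\zeta)=1,\qquad|\zeta|\le K,\qquad|\xi_0-y|=o(|y|)\ \hbox{ as }z\to0 .$$
The vector $\xi_1=\xi_0-dg(\xi_0)\zeta$ is annihilated by $du$ and $dg$, and
$|\xi_1-y|\le K|g|+o(|y|)$. We use the norm $\nu(y)=\max(|y|,2K|g|)$ on $\C^m$.
\smallskip

{\it Step 1.} On the cone $2K|g|\le|y|$ the vector $\xi_1$ increases $|y|$. So near $0$ and outside
$\sigma$, the map $(u,g)$ is a stratified submersion everywhere, and $(u,g,|y|)$ is one on this cone. By
(V) and a partition of unity, every real coordinate field on $\C^k$ lifts to a rugose field outside
$\sigma$ which annihilates $g$, and annihilates $|y|$ on the cone. The flows of these fields preserve
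$\nu$. So they exist as long as $u$ remains small, and they extend continuously to $\sigma$.

Let $N=\{\|u\|\le\epsilon,\ \nu(y)\le\epsilon/2\}\subset B'$. Composing the flows, we get homeomorphisms
$h_u:N\cap T^m\to N\cap T^m_u$. They depend continuously on $u$ and preserve $g$ and the strata. Let a
sign change $s$ act on $N\cap T^m_u$ by $h_{su}\circ h_u^{-1}$. This is an action of $\{\pm1\}^k$ on $N$. It
preserves the strata and $f=g+\varphi(u)$, and $s$ acts as the identity where $su=u$.
\smallskip

{\it Step 2.} It remains to find a homeomorphism $N\to B'$ preserving $u$, the strata and $X_\delta$, and
to transfer the action by it. Put $Z=B'\cap\{\nu(y)\ge\epsilon/4\}$. For small $\epsilon$ there is a rugose
field $\xi$ near $Z$ such that
$$du(\xi)=0,\qquad\nu(\xi-y)<\epsilon/8,\qquad dg(\xi)=0\ \hbox{ where }|g|\le(k+2)\epsilon^2 .$$
Indeed, apply (V) to $\xi_1$ at the points where $|g|\le(k+2)\epsilon^2$ and to $\xi_0$ at the other points,
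and glue.

By the triangle inequality, $\nu(y)$ grows along $\xi$ at a rate at least $\epsilon/8$ on $Z$. Since
$\|\xi-x\|\le\epsilon/8+O(\epsilon^2)$, the function $\|x\|$ grows at a positive rate where $\|x\|=\epsilon$.
So $Z$ is a disjoint union of trajectories which start on $\{\nu=\epsilon/4\}$, cross $\{\nu=\epsilon/2\}$
once, and end on $\{\|x\|=\epsilon\}$. The times of crossing and of ending are continuous. Rescaling time
linearly on every trajectory, we get a homeomorphism $N\to B'$ which is the identity for
$\nu\le\epsilon/4$ and preserves $u$ and the strata. It preserves $X_\delta=\{g=\delta-\varphi(u)\}$ as well,
because $|\delta-\varphi(u)|\le(k+1)\epsilon^2$. \quad$\Box$

\begin{thebibliography}{MM}

\bibitem[BP]{BP} M.~Berghoff, E.~Panzer, {\it Hierarchies in relative Picard--Lefschetz theory},
arXiv:2212.06661.

\bibitem[Bu]{Bu} W.~Burau, {\it \"Uber Zopfgruppen und gleichsinnig verdrillte Verkettungen},
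Abh. Math. Sem. Univ. Hamburg {\bf 11} (1935), 179--186.

\bibitem[DW]{DW} M.~Dettweiler, S.~Wewers, {\it Variation of local systems and parabolic
cohomology}, Israel J. Math. {\bf 156} (2006), 157--185; arXiv:math/0310139.

\bibitem[Ga]{Ga} A.~M.~Gabrielov, {\it Polar curves and intersection matrices of singularities},
Invent. Math. {\bf 54} (1979), 15--22.

\bibitem[Gi]{Gi} A.~B.~Givental, {\it Twisted Picard--Lefschetz formulas}, Funct. Anal. Appl.
{\bf 22} (1988), 10--18.

\bibitem[GM]{GM} M.~Goresky, R.~MacPherson, {\it Stratified Morse Theory}, Springer, 1988.

\bibitem[Gr]{Gr} M.~Grinberg, {\it Gradient-like flows and self-indexing in stratified Morse
theory}, Topology {\bf 44} (2005), 175--202; arXiv:math/0006163.

\bibitem[H]{H} H.~Hironaka, {\it Stratification and flatness}, in: Real and Complex Singularities
(Oslo, 1976), Sijthoff and Noordhoff, 1977, 199--265.

\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira, {\it Sheaves on Manifolds}, Springer, 1990.

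\bibitem[K]{K} N.~M.~Katz, {\it Rigid Local Systems}, Princeton University Press, 1996.

\bibitem[L]{L} L\^e D\~ung Tr\'ang, {\it La monodromie n'a pas de points fixes}, J. Fac. Sci. Univ.
Tokyo Sect. IA Math. {\bf 22} (1975), 409--427.

\bibitem[M1]{M1} D.~B.~Massey, {\it The Sebastiani--Thom isomorphism in the derived category},
Compositio Math. {\bf 125} (2001), 353--362.

\bibitem[M2]{M2} D.~B.~Massey, {\it Enriched relative polar curves and discriminants},
arXiv:math/0607210.

\bibitem[MS]{MS} L.~G.~Maxim, J.~Sch\"urmann, {\it Constructible sheaf complexes in complex
geometry and applications}, arXiv:2105.13069.

\bibitem[Ph]{Ph} F.~Pham, {\it Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des
int\'egrales}, Bull. Soc. Math. France {\bf 93} (1965), 333--367.

\bibitem[Sh]{Sh} I.~Shimada, {\it Picard--Lefschetz theory for the universal coverings of
complements to affine hypersurfaces}, Publ. RIMS {\bf 32} (1996).

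\bibitem[Te]{Te} B.~Teissier, {\it Vari\'et\'es polaires II}, in: Algebraic Geometry (La R\'abida,
1981), Lecture Notes in Math. {\bf 961}, Springer, 1982, 314--491.

\bibitem[Ti]{Ti} M.~Tib\u ar, {\it Carrousel monodromy and Lefschetz number of singularities},
Enseign. Math. {\bf 39} (1993), 233--247.

\bibitem[V1]{V0} V.~A.~Vassiliev, {\it Stratified Picard--Lefschetz theory}, Selecta Math. (N.S.)
{\bf 1} (1995), 597--621.

\bibitem[V2]{V} V.~A.~Vassiliev, {\it Stratified Picard--Lefschetz theory with twisted
coefficients}, in: Topics in Singularity Theory, Amer. Math. Soc. Transl. Ser.~2, {\bf 180},
1997; arXiv:1407.7233.

\bibitem[Ve]{Ve} J.-L.~Verdier, {\it Stratifications de Whitney et th\'eor\`eme de Bertini--Sard},
Invent. Math. {\bf 36} (1976), 295--312.

\end{thebibliography}

\end{document}
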